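\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MPC}{\operatorname{MPC}}

\title{\scshape The comparative statics of persuasion\\ beyond one moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Does a sender reveal more when she cares more about her audience, or when it grows more sceptical? The existing theory assumes that only one moment of the posterior matters to her. I answer the question when her stake in the receiver's decision depends arbitrarily on the state, and the privately informed receiver picks a signal from a menu. Greater benevolence yields more information at every prior if and only if certain curves, computed from the sender's objective, are S-shaped. The same condition is necessary and sufficient for the first-order approach to be valid. For a self-interested sender, it says that the type density $g$ has $g^{-1/2}$ convex or concave, which covers every smooth log-concave density. The result is sharp: with public signals, or with a third moment, the conclusion fails for every objective.
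\end{abstract}

\section{Introduction}

A platform earns more on some of the products it rates than on others. A government cares more about some of the reforms it promotes than about others. In such persuasion problems, two features of the state matter: the value $y$ of acceptance to the receiver, and its value $x$ to the sender (Rayo and Segal, 2010). This paper asks when a change in the sender's objective leads her to tell the receiver more, whatever the joint distribution of $x$ and $y$.

Curello and Sinander (2026), henceforth CS, answer this question when only one moment of the posterior matters, as it does if $x$ is constant. They show that a more convex payoff always yields more information exactly if the initial payoff has their \emph{crater property}. They also prove an impossibility theorem for two or more moments: only concave and convex payoffs, for which persuasion is trivial, support such a conclusion. This suggests that there are no general comparative statics for senders with state-dependent stakes.

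I show that there are. The one-moment model can be read in two ways. Either one public signal is sent to a heterogeneous audience, or each member of the audience picks a signal from a menu, as a reader picks a newspaper. With one moment, the two readings are equivalent (Kolotilin, Mylovanov, Zapechelnyuk and Li, 2017). With two moments they differ, and the theory extends to menus. I keep CS's notion of informativeness, applied to the variable $y$ that the receiver cares about: a menu is more informative iff every type of receiver prefers it.

Theorem~\ref{thm:main}, the main result, identifies the objectives for which every increase in the weight on the receiver's welfare yields more information at every prior. They are those with the \emph{S-curve property}: the solutions of a certain linear differential equation are convex--concave. For a self-interested sender facing a type density $g$, the property says that $g^{-1/2}$ is convex or concave. It therefore holds for all smooth log-concave densities, with no assumption on how the sender's stake is related to the receiver's.

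Theorem~\ref{thm:pos} treats a self-interested sender who always wants acceptance. The exact condition is then that $g^{-1/2}$ be S-shaped, and it delivers a second comparative static: a more sceptical audience is told more.

Propositions~\ref{prop:public} and~\ref{prop:three} show that the result cannot be pushed further in either of two directions. The table summarises for which objectives greater benevolence yields more information at every prior.
\begin{center}
\begin{tabular}{lll}
moments & public signal & menu of signals\\ \hline
one & crater property (CS) & crater property (CS)\\
two & none (Proposition~\ref{prop:public}) & S-curve property (Theorem~\ref{thm:main})\\
three or more & none (Proposition~\ref{prop:public}) & none (Proposition~\ref{prop:three})
\end{tabular}
\end{center}

The proof has two steps. The first is that if only local incentive constraints are imposed, then the sender maximises a modular function on a lattice, so comparative statics follow at once. The second, which is most of the work, is that the S-curve property makes the global constraints slack at every prior. The converse holds too. Thus comparative statics hold at every prior exactly when the first-order approach is valid at every prior.

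\subsection{Relation to the persuasion literature}

Persuasion is due to Kamenica and Gentzkow (2011) and Rayo and Segal (2010). The latter study the two-moment model with public signals, which Dworczak and Kolotilin (2024) and Kolotilin, Corrao and Wolitzky (2025) analyse further. Menus of signals are studied by Kolotilin et al.\ (2017), Guo and Shmaya (2019) and Candogan and Strack (2023). These papers chiefly characterise optimal signals, and compare menus with public signals.

The closest paper is CS. I take from it the question, the order, and the search for a maximal domain. My necessity proof adapts its counterexample, which uses a kinked price function in the style of Dworczak and Martini (2019). The sufficiency proof is different. CS's theorem is not a special case of mine, since it concerns a smaller set of priors and a larger set of shifts. Nor is their impossibility theorem contradicted: it concerns public signals, and informativeness about every moment. Other comparative statics for the one-moment model are in Kolotilin, Mylovanov and Zapechelnyuk (2022) and Augias and Uhe (2025). I know of no earlier prior-free result of this kind with arbitrary state-dependent stakes.

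\subsection{Relation to the comparative-statics literature}

Standard theorems need a supermodularity-type property (Topkis, 1978), which CS show fails in persuasion except in trivial cases. They, and Anderson and Smith (2024) for sorting, therefore argue from the details of their models. Here the standard logic is recovered on a larger feasible set. Exchanging two solutions where they cross is a classical device in the calculus of variations (see L\'eger and Sylvestre, 2025), and multipliers on convexity constraints are familiar from Rochet and Chon\'e (1998). What is new is the exact condition under which those multipliers can be dispensed with. Convexity of $g^{-1/2}$ has appeared before, as a sufficient condition for Myerson regularity (Ewerhart, 2013).

\subsection{Roadmap}

The model is in \S\ref{sec:model}. Section~\ref{sec:shifts} narrows down the shifts, and \S\ref{sec:incr} contains the two theorems. The impossibility results are in \S\ref{sec:limits}, and applications in \S\ref{sec:appl}. The longer proofs are in the appendix.

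\section{The persuasion model}\label{sec:model}

The state is a pair $(x,y)\in\R\times(0,1)$. Its distribution, the \emph{prior}, is any Borel probability under which $x$ is integrable. The prior is \emph{positive} iff $x>0$ a.s. Write $F_0$ for the distribution of $y$, and $\mu=\E y$.

A receiver privately knows his type $t\in[0,1]$, which is independent of the state. He earns $y-t$ if he accepts, and zero if he rejects. (Types outside $[0,1]$ would have a dominant action, so may be ignored.) The sender commits to a menu of signals. The receiver picks one, observes its realisation, and acts.

Only the resulting acceptance probabilities matter. So let a \emph{mechanism} be a family $\alpha=(\alpha_t)_{t\in[0,1]}$ of Borel maps from states to $[0,1]$ such that
\[
M_\alpha(t)=\E[\alpha_t],\qquad N_\alpha(t)=\E[y\alpha_t],\qquad X_\alpha(t)=\E[x\alpha_t]
\]
are measurable in $t$. Type $t$ earns $I_\alpha(t)=N_\alpha(t)-tM_\alpha(t)$. A mechanism arises from a menu iff it is \emph{incentive compatible (IC)}:
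\[
I_\alpha(t)\ge\max\{N_\alpha(s)-tM_\alpha(s),\ \mu-t,\ 0\}\quad\text{for all }s,t\in[0,1].\footnote{The one remaining deviation is to report $s$ and do the opposite of what is recommended. It yields $\mu-t-[N_\alpha(s)-tM_\alpha(s)]$. The bracket equals $I_\alpha(s)+(s-t)M_\alpha(s)$, which is at least $0$ if $t\le s$ and at least $\mu-t$ if $t\ge s$. So this deviation yields at most $\max\{\mu-t,0\}$.}
\]

The sender's \emph{objective} is a pair $(g,\rho)$, with $g\in C^2[0,1]$ strictly positive and $\rho\in C^1[0,1]$. She chooses an IC mechanism to maximise
\[
\Phi(\alpha)=\int_0^1\bigl[g(t)X_\alpha(t)+\rho(t)I_\alpha(t)\bigr]\dd t .
\]
An optimal mechanism exists (\S\ref{app:mult}, Step~2). Throughout, $f=g^{-1/2}$.

\subsection{Interpretation}

The function $g$ is the density of types, and $\rho$ is the weight that the sender places on each type's welfare. A self-interested sender has $\rho=0$, and one who adds $\lambda$ times the receiver's payoff to her own has $\rho=\lambda g$. The underlying state may have any dimension, since only the joint distribution of the two values $x$ and $y$ is relevant.

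If the menu contains one \emph{public} signal, then the sender's interim payoff at posterior mean $(x,y)$ is
\[
u(x,y)=xG(y)+H(y),\quad\text{where}\quad G(y)=\int_0^y g\quad\text{and}\quad H(y)=\int_0^y(y-t)\rho(t)\dd t .
\]
It thus depends on two moments. Setting $x\equiv0$ gives the one-moment model with an arbitrary smooth interim payoff $H$.

\subsection{Informativeness}

If $\alpha$ is IC, then $I_\alpha$ is convex, $I_\alpha'=-M_\alpha$ a.e., and $\max\{\mu-t,0\}\le I_\alpha(t)\le\E(y-t)^+$. Hence $I_\alpha(t)=\int(m-t)^+F_\alpha(\mathrm{d}m)$ for a unique $F_\alpha$ in the set $\MPC(F_0)$ of mean-preserving contractions of $F_0$. Each member of $\MPC(F_0)$ arises in this way from a public signal, as its distribution of posterior means of $y$.

Call $\tilde\alpha$ \emph{more informative} than $\alpha$ iff $I_{\tilde\alpha}\ge I_\alpha$. Equivalently, $F_{\tilde\alpha}$ is a mean-preserving spread of $F_\alpha$, which is the order used by CS. Given a prior, an old objective $(g,\rho)$ and a new one $(\tilde g,\tilde\rho)$, the conclusion sought is
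\begin{equation}\label{eq:star}\tag{$\star$}
\text{every new optimum is more informative than every old optimum.}
\end{equation}
Say that \eqref{eq:star} \emph{fails outright} iff some type earns strictly less under every new optimum than under every old optimum.

\subsection{Priors on a line}

A \emph{line} is an affine function $\omega$, with slope $\omega'$. Write $u_\omega(t)=u(\omega(t),t)$, so that
\begin{equation}\label{eq:curv}
u_\omega''=2g\omega'+g'\omega+\rho .
\end{equation}

\begin{observation}\label{obs:line}
If $x=\omega(y)$ a.s., then $\Phi(\alpha)=\int u_\omega\dd F_\alpha$ for every IC mechanism $\alpha$.
\end{observation}

\begin{proof}
We have $X_\alpha(t)=\omega(t)M_\alpha(t)+\omega'I_\alpha(t)$, and $M_\alpha(t)=F_\alpha((t,1])$ a.e. Substitute these into $\Phi$ and change the order of integration.
\end{proof}

For such priors, the sender simply maximises $\int u_\omega\dd F$ over $\MPC(F_0)$, and menus are equivalent to public signals.

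\section{The candidate shifts}\label{sec:shifts}

Two-point priors already rule out most changes of objective.

\begin{proposition}\label{prop:shifts}
If \eqref{eq:star} holds for every positive prior, then $\tilde g/g$ is non-decreasing and $\tilde\rho/\tilde g\ge\rho/g$. If it holds for every prior, then moreover $\tilde g/g$ is constant.
\end{proposition}

\begin{proof}
Suppose that
\[
\Bigl(\frac{\tilde g'}{\tilde g}-\frac{g'}{g}\Bigr)(t)\,x+\Bigl(\frac{\tilde\rho}{\tilde g}-\frac{\rho}{g}\Bigr)(t)<0
\]
at some $(x,t)\in\R\times(0,1)$. By \eqref{eq:curv}, some line $\omega$ with $\omega(t)=x$ has $u_\omega''(t)>0>\tilde u_\omega''(t)$. Take a two-point prior on this line, close to $(x,t)$. By Observation~\ref{obs:line}, the old sender reveals everything and the new one nothing, so \eqref{eq:star} fails. The displayed expression is therefore non-negative for all $x>0$ under the first hypothesis, and for all $x\in\R$ under the second. The claims follow.
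\end{proof}

Up to rescaling, then, the only candidate for arbitrary priors is greater \emph{benevolence}: a rise of $\rho$, which adds a convex function of $y$ to $u$. For positive priors, there is also greater \emph{scepticism}: a likelihood-ratio increase of $g$.

\section{`Increasing' comparative statics}\label{sec:incr}

\subsection{Maximal domain of objectives}

By \eqref{eq:curv}, each point $(x,t)$ has exactly one slope along which $u$ has no curvature. Following these slopes traces out a family of curves.

\begin{definition}
The \emph{neutral curves} of $(g,\rho)$ are the solutions of $2g\chi'+g'\chi+\rho=0$, namely
\[
\chi_\zeta(t)=f(t)\Bigl(\zeta-\frac12\int_0^t\rho f\Bigr),\qquad\zeta\in\R .
\]
A function $\chi\in C^2[0,1]$ is \emph{S-shaped} iff there are no $s<s'$ with $\chi''(s)<0<\chi''(s')$. The objective has the \emph{S-curve property} iff all of its neutral curves are S-shaped.
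\end{definition}

So S-shaped means convex and then concave, with either part possibly absent. Letting $\zeta\to\pm\infty$ shows that the S-curve property forces $f$ to be convex or concave. If $\rho=0$, then this is all that it says.

Call a mechanism $\beta$ \emph{locally IC} iff $I_\beta$ is absolutely continuous, $I_\beta'=-M_\beta$ a.e., $I_\beta(0)=\mu$ and $I_\beta(1)=0$. This drops the requirement that $I_\beta$ be convex. The \emph{first-order approach is valid} iff no locally IC mechanism gives the sender more than an optimal IC one.

\begin{theorem}\label{thm:main}
For an objective $(g,\rho)$, the following are equivalent.
\begin{enumerate}
\item[(i)] The S-curve property holds.
\item[(ii)] The first-order approach is valid for every prior.
\item[(iii)] For every prior and every objective $(g,\tilde\rho)$ with $\tilde\rho>\rho$, \eqref{eq:star} holds.
\end{enumerate}
If (i) fails, then \eqref{eq:star} fails outright for some $\tilde\rho>\rho$ and some prior supported on three collinear points.
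\end{theorem}

The new objective need not have the S-curve property, and the shift may be of any size. The inequality $\tilde\rho>\rho$ is strict only to deal with multiple optima. If merely $\tilde\rho\ge\rho$, the proof shows that the union of an old optimal menu with a new one is optimal for the new sender.

Since counterexamples can always be found on a line, comparative statics hold for all two-dimensional priors as soon as they hold for all priors on lines.

\subsection{A sender who always wants acceptance}

In many applications, the state affects only how much the sender gains from acceptance. Restricting the prior in this way enlarges both the domain and the set of shifts.

\begin{theorem}\label{thm:pos}
For an objective $(g,0)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $g^{-1/2}$ is S-shaped.
\item[(ii)] The first-order approach is valid for every positive prior.
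\item[(iii)] For every positive prior, \eqref{eq:star} holds whenever $\tilde g/g$ is non-decreasing, $\tilde\rho\ge0$, and either $\tilde g/g$ is strictly increasing or $\tilde\rho>0$.
\end{enumerate}
\end{theorem}

By Proposition~\ref{prop:shifts}, the shifts in (iii) are, strictness aside, the only ones that could work.

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:pos}}

\begin{proof}[Proof of necessity]
Let $\chi$ be a neutral curve with $\chi''(s)<0<\chi''(s')$, where $0<s<s'<1$. I construct a three-point prior on a line, and a $\tilde\rho>\rho$, for which \eqref{eq:star} fails outright. The prior will be positive if $\chi>0$. This shows that (iii) implies (i) in both theorems, taking $\chi=f$ for the second.

\emph{Step 1: a line.} On $[s,s']$, $\chi'$ attains its minimum at an interior point $y_0$, and not at $s$ or $s'$. Let $\omega$ be the tangent to $\chi$ at $y_0$, and $e=\chi-\omega$. Then $e$ is non-decreasing on $[s,s']$, $e(y_0)=e'(y_0)=0$, and $e(s)<0<e(s')$. For $a\in[s,s']$, let
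\[
T(a)=u_\omega(a)+u_\omega'(a)(y_0-a)-u_\omega(y_0)=-\int_{y_0}^a(t-y_0)u_\omega''(t)\dd t .
\]
As $\chi$ is neutral, $u_\omega''=-2ge'-g'e$. Write $r(t)=e(t)/(t-y_0)$ and $k(t)=(t-y_0)^2g(t)$. Integration by parts gives
\[
T(a)=2r(a)k(a)-\int_{y_0}^a rk' .
\]
Let $a_0\ge y_0$ be the largest zero of $e$ in $[s,s']$. For small $\eta>0$, let $t_2$ maximise $r$ on $(y_0,a_0+\eta]$. Then $t_2>a_0$, $r(t_2)>0$, and
\[
T(t_2)\ge r(t_2)\Bigl[2k(t_2)-\int_{a_0}^{t_2}(k')^+\Bigr].
\]
The integral equals $k(t_2)$ if $a_0=y_0$, and is $O(\eta)$ if $a_0>y_0$. So $T(t_2)>0$ for small $\eta$. Symmetrically, $T(t_1)>0$ for some $t_1<y_0$. Since $e$ is uniformly small on $[t_1,t_2]$ when $\eta$ is small, we may take $\omega>0$ there if $\chi>0$.

Now raise the slope of $\omega$ slightly, holding $\omega(y_0)$ fixed. The strict inequalities just obtained persist, and now $u_\omega''(y_0)>0$.

\emph{Step 2: a price function.} Let $\ell$ be the tangent to $u_\omega$ at $y_0$. The ratio $(u_\omega(t)-\ell(t))/|t-y_0|$ is positive near $y_0$ and tends to zero there. Since $T(t_1),T(t_2)>0$, it rises strictly as $t$ moves inward from $t_1$ or from $t_2$. So for small $\delta>0$, the maxima $k_1,k_2$ of $(u_\omega(t)-\ell(t)-\delta)/|t-y_0|$ on $[t_1,y_0)$ and on $(y_0,t_2]$ are positive, and are not attained at $t_1$ or $t_2$. The function
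\[
p(t)=\ell(t)+\delta+k_1(y_0-t)^++k_2(t-y_0)^+
\]
is convex and weakly exceeds $u_\omega$ on $[t_1,t_2]$. It does so strictly at $t_1$, $y_0$ and $t_2$, and it touches $u_\omega$ on both sides of $y_0$. Let $a_1$ be a contact point to the left of $y_0$, and $a_2$ the smallest one to the right.

\emph{Step 3: the old optima.} Let $x=\omega(y)$. Let $F_0$ be the equal mixture of the distribution on $\{t_1,y_0\}$ with mean $a_1$ and the distribution on $\{y_0,t_2\}$ with mean $a_2$. Every $F\in\MPC(F_0)$ has $\int u_\omega\dd F\le\int p\dd F\le\int p\dd F_0$, with equality if $F$ is uniform on $\{a_1,a_2\}$. So for any optimal $\alpha$, $F_\alpha$ is concentrated on contact points and $I_\alpha(y_0)=(a_2-y_0)/2$. Hence
\begin{equation}\label{eq:old}
I_\alpha(t)\ge(a_2-t)/2\quad\text{for all }t\in(y_0,a_2).
\end{equation}

\emph{Step 4: the new optima.} Let $\psi\ge0$ be smooth, non-zero and supported in $(t_1,y_0)$, and set $\tilde\rho=\rho+n\psi+1/n$. Consider any weak limit point $F$, as $n\to\infty$, of distributions that are optimal for the new sender. It gives the types in $\{\psi>0\}$ their full-information payoff, which means that the state $t_1$ is revealed. Subject to this, it maximises $\int u_\omega\dd F$.

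The rest of $F$ is thus an optimal distribution on $[y_0,t_2]$ with mean $m_0=\E[y\mid y\ge y_0]\in(y_0,a_2)$. It is concentrated on the contact set of an affine $L\ge u_\omega$ on $[y_0,t_2]$ that supports the concave envelope at $m_0$. This set contains a point $a'\le m_0$. As $L(a')=u_\omega(a')<p(a')$ and $L(a_2)\ge p(a_2)$, the affine function $L-p$ is strictly increasing on $[y_0,t_2]$. So $L$ has no contact beyond $a_2$. It has none at $a_2$ either, since $L$ and $p$ would then both be tangent to $u_\omega$ there.

The contact set of $L$ therefore lies below some $t^*\in(y_0,a_2)$. Type $t^*$'s payoff tends to zero along every sequence of new optima. By \eqref{eq:old}, \eqref{eq:star} fails outright for large $n$.
\end{proof}

Sufficiency rests on the following lemma, which is proved in the appendix.

\begin{lemma}\label{lem:mult}
Fix an objective and a prior, and let $V$ be the sender's value. Suppose that either
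\begin{enumerate}
\item[(A)] the S-curve property holds, or
\item[(B)] $\rho=0$, $f$ is S-shaped, and the prior is positive.
\end{enumerate}
Then for each $\eta>0$ there is an absolutely continuous $q:[0,1]\to\R$, non-negative in case (B), such that every mechanism $\beta$, whether IC or not, satisfies
\begin{equation}\label{eq:dual}
\Phi(\beta)+\int_0^1\bigl(q'I_\beta-qM_\beta\bigr)+q(0)\mu\le V+\eta .
\end{equation}
\end{lemma}

The idea is as follows. Where the convexity constraint on $I_\alpha$ binds, a whole interval of types is treated alike, and all are told on which side of one line $\omega$ the state lies. The multiplier on the constraint turns out to be the gap between $u_\omega$ and a double tangent to it. The S-curve property rules out such double tangents on every line.

\begin{proof}[Proof of sufficiency]
\emph{(i) implies (ii), in both theorems.} If $\beta$ is locally IC, then the integral in \eqref{eq:dual} equals $\int(qI_\beta)'=-q(0)\mu$. So $\Phi(\beta)\le V+\eta$ for every $\eta>0$.

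\emph{(ii) implies \eqref{eq:star} when $\tilde g=g$ and $\tilde\rho>\rho$.} Let $\alpha$ be an old optimum and $\tilde\alpha$ a new one. Write $I=I_\alpha$, $J=I_{\tilde\alpha}$ and $S=\{t:J(t)<I(t)\}$, an open set. Let $\alpha^\vee$ equal $\alpha$ on $S$ and $\tilde\alpha$ elsewhere. Let $\alpha^\wedge$ equal $\tilde\alpha$ on $S$ and $\alpha$ elsewhere.

The mechanism $\alpha^\vee$ is IC, because it gives each type his favourite option from the union of the two menus. The mechanism $\alpha^\wedge$ gives the payoffs $\min\{I,J\}$. It need not be IC, but it is locally IC, since $I'=J'$ a.e.\ on $\{I=J\}$. So $\Phi(\alpha^\wedge)\le\Phi(\alpha)$ by (ii). As $\Phi(\alpha^\vee)+\Phi(\alpha^\wedge)=\Phi(\alpha)+\Phi(\tilde\alpha)$, we get $\Phi(\alpha^\vee)\ge\Phi(\tilde\alpha)$. The new sender's payoff $\tilde\Phi$ therefore satisfies
\[
0\ge\tilde\Phi(\alpha^\vee)-\tilde\Phi(\tilde\alpha)\ge\int_S(\tilde\rho-\rho)(I-J),
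\]
so $S$ is empty. This completes the proof of Theorem~\ref{thm:main}. Together with the necessity proof, it also shows that (ii) implies (i) in Theorem~\ref{thm:pos}.

\emph{(i) implies (iii) in Theorem~\ref{thm:pos}.} Keep the same notation. For $s\in[0,1)$, let $\beta^s$ equal $\tilde\alpha$ on $S\cap(s,1]$ and $\alpha$ elsewhere. It is locally IC, except that $I_{\beta^s}$ jumps down by $j=(I(s)-J(s))^+$ at $s$. The integral in \eqref{eq:dual} is then $-q(0)\mu+q(s)j$. Since $q\ge0$, we still have $\Phi(\beta^s)\le V$. That is,
\[
R(s):=\int_{S\cap(s,1]}g\,(X_\alpha-X_{\tilde\alpha})\ge0 .
\]
The inequality is strict if $s\in S$. For then $I(s)>\mu-s$, so under $\alpha$, a positive measure of types below $s$ sometimes reject. Modify $\beta^s$ by mixing it on $[0,s]$, with a small weight, with the rule `always accept'. The jump at $s$ is still downward, so the sender still earns at most $V$. But she earns strictly more than under $\beta^s$, since $x>0$.

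With $\varphi=\tilde g/g$, Fubini's theorem now gives
\[
0\ge\tilde\Phi(\alpha^\vee)-\tilde\Phi(\tilde\alpha)=\varphi(0)R(0)+\int_0^1R\dd\varphi+\int_S\tilde\rho\,(I-J).
\]
All three terms are non-negative. If $S$ were non-empty, then one of the last two would be strictly positive.
\end{proof}

\section{The limits of comparative statics}\label{sec:limits}

\subsection{Public signals}

The sufficiency proof uses the fact that two menus can be offered side by side. Menus are essential to the result as well as to its proof.

\begin{proposition}\label{prop:public}
Restrict the sender to public signals. Then for every objective $(g,\rho)$, there are a positive three-point prior and a $\tilde\rho>\rho$ for which \eqref{eq:star} fails outright between $(g,\rho)$ and $(g,\tilde\rho)$.
\end{proposition}

Unlike CS's Theorem~2$'$, this concerns informativeness about $y$ alone, and shifts that depend on $y$ alone. So weakening the order does not by itself restore comparative statics.

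\subsection{Beyond two moments}

Allow menus again, but let the state be $(x_1,x_2,y)\in\R^2\times(0,1)$. Let the sender maximise
\[
\int_0^1\bigl[g_1(t)\,\E[x_1\alpha_t]+g_2(t)\,\E[x_2\alpha_t]+\rho(t)I_\alpha(t)\bigr]\dd t,
\]
where $g_1,g_2\in C^2[0,1]$ and $g_1>0$. For example, there may be two groups of receivers whom she values differently but cannot tell apart. If $g_2/g_1$ is constant, then this is the model of \S\ref{sec:model}.

\begin{proposition}\label{prop:three}
If $g_2/g_1$ is not constant, then for every $\rho$, there are a three-point prior and a $\tilde\rho>\rho$ for which \eqref{eq:star} fails outright.
\end{proposition}

The prior need not be positive. The result extends to more moments by setting the extra coordinates to zero. Both propositions are proved in \S\ref{app:limits}.

\section{Applications}\label{sec:appl}

\subsection{Alignment of interests}

Let the sender maximise her own payoff plus $\lambda$ times the receiver's, so that $\rho=\lambda g$. By Theorem~\ref{thm:main}, if $g$ is log-concave, then any $\lambda>0$ yields more information than $\lambda=0$. A mild further condition makes information increase along the whole path. Write $\sigma=g'/g$.

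\begin{corollary}\label{cor:ally}
Let $g\in C^3[0,1]$ have $f''>0$. Then \eqref{eq:star} holds between the weights $\lambda$ and $\tilde\lambda$, for all $\tilde\lambda>\lambda\ge0$ and all priors, provided that $\sigma\sigma''\le2(\sigma')^2$. The same conclusion holds if $g$ is constant.
\end{corollary}

\begin{proof}
Let $k=\sigma^2-2\sigma'=4f''/f$. A neutral curve has $2\chi'=-\lambda-\sigma\chi$, so $4\chi''=k\chi+\lambda\sigma$. If $g$ is constant, then this is zero. If $k>0$, then $\chi''$ has the sign of $\Delta=\chi+\lambda\sigma/k$, and
\[
\Bigl(\frac\Delta f\Bigr)'=\frac{2\lambda\,[\sigma\sigma''-2(\sigma')^2]}{fk^2}\le0 .
\]
In both cases $\chi$ is S-shaped, so Theorem~\ref{thm:main} applies.
\end{proof}

The inequality says that $|g/g'|$ is convex wherever it is finite. The hypotheses hold for the normal, logistic and exponential densities, for the gamma and beta densities with shape parameters at least one, and for Student's $t$ with at least one degree of freedom.\footnote{They are invariant to location and scale. The interval $[0,1]$ must lie in the interior of the support.} For these audiences, every step toward aligned interests benefits every type of receiver, however the sender's stake varies with the state.

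\subsection{A more sceptical audience}

Let a government control the news outlets among which citizens choose. Citizen $t$ supports a policy of quality $y$ iff he expects $y$ to exceed $t$. Each supporter is worth $x>0$ to the government. When $x$ is constant, this is the kind of censorship problem studied by Kolotilin et al.\ (2022). Here $x$ may be related to $y$ in any way.

\begin{corollary}
Let $h\in C^2(\R)$ be a strictly positive and strictly log-concave density, and let $g(t)=h(t-b)$ and $\rho=0$. For every positive prior, a rise in $b$ makes each citizen type $t$ weakly better off.
\end{corollary}

\begin{proof}
The function $g^{-1/2}=\exp(-\frac12\log g)$ is convex. For $\tilde b>b$, the ratio $h(t-\tilde b)/h(t-b)$ is strictly increasing in $t$. Apply Theorem~\ref{thm:pos}.
\end{proof}

\appendix

\section{Proofs}

\subsection{Curvature along lines}

Let $\zeta(x,t)$ be the index of the neutral curve through $(x,t)$. Let
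\[
\Sigma(x,t)=\chi_0''(t)+\zeta(x,t)f''(t)
\]
be that curve's second derivative at $t$. For any $C^1$ function $a$, substituting $a=\chi_0+\zeta f$ shows that
\begin{equation}\label{eq:level}
\frac{\mathrm d}{\mathrm dt}\zeta(a(t),t)=\frac f2\,(2ga'+g'a+\rho).
\end{equation}
For a line $\omega$, the right-hand side is $fu_\omega''/2$. Differentiating $\omega=\chi_0+\zeta f$ twice gives $0=\Sigma+(f^2\zeta')'/f$, that is,
\begin{equation}\label{eq:third}
(f^3u_\omega'')'(t)=-2f(t)\,\Sigma(\omega(t),t).
\end{equation}

\begin{lemma}\label{lem:geom}
Let $\omega$ be a line and $0\le t_1<t_2\le1$. Let $\gamma\in C^2[t_1,t_2]$ satisfy $\gamma''=-u_\omega''$, $\gamma(t_1)=\gamma(t_2)=0$, and $\gamma>0$ on $(t_1,t_2)$. Suppose that either (A) the S-curve property holds, or (B$'$) $\rho=0$, $f$ is S-shaped, and $\omega\ge0$ on $[t_1,t_2]$. Then:
\begin{enumerate}
\item[(a)] if $\gamma'(t_2)=0$, then $\gamma(t)/(t-t_1)$ is non-increasing;
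\item[(b)] if $\gamma'(t_1)=0$, then $\gamma(t)/(t_2-t)$ is non-decreasing.
\end{enumerate}
In particular, $\gamma'(t_1)$ and $\gamma'(t_2)$ are not both zero.
\end{lemma}

\begin{proof}
For (a), write $\tau=t-t_1$ and $T=\tau\gamma'-\gamma=\tau^2(\gamma/\tau)'$. Then $T'=-\tau u_\omega''$ and $T(t_1)=T(t_2)=0$. Suppose toward a contradiction that $T(s_1)>0$ for some $s_1$. Since $\gamma/\tau$ is positive at $s_1$ and zero at $t_2$, we have $T(s_2)<0$ for some $s_2\in(s_1,t_2)$. Recall that under (A), $f$ is concave or convex.

\emph{Case 1: (B$'$) holds, or (A) holds with $f$ concave.} The signs of $T$ show that $u_\omega''$ is negative, positive and negative at three successive points. So there is an interval inside which $u_\omega''>0$, and at whose ends $u_\omega''=0$. By \eqref{eq:third} and the mean value theorem, it contains points $p_1<p_2$ with
\[
\Sigma(\omega(p_1),p_1)<0<\Sigma(\omega(p_2),p_2).
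\]
Under (B$'$), $\Sigma=\zeta f''$ with $\zeta\ge0$. So $f''(p_1)<0<f''(p_2)$, a contradiction. Under (A), let $\zeta_i=\zeta(\omega(p_i),p_i)$. Then $\zeta_1<\zeta_2$ by \eqref{eq:level}. As $\chi_{\zeta_1}$ is S-shaped with $\chi_{\zeta_1}''(p_1)<0$, we have $\chi_{\zeta_1}''(p_2)\le0$. This gives the contradiction
\begin{equation}\label{eq:contra}
0<\chi_{\zeta_2}''(p_2)=\chi_{\zeta_1}''(p_2)+(\zeta_2-\zeta_1)f''(p_2)\le0 .
\end{equation}

\emph{Case 2: (A) holds with $f$ convex.} For $t\in(t_1,t_2]$, let $\delta(t)=T(t)/(\tau^2g(t))$, which is bounded. Let $\omega^t$ be the line $r\mapsto\omega(r)+\delta(t)(r-t_1)$. Define
\[
a(t)=\omega^t(t)\quad\text{and}\quad e(t)=u_{\omega^t}''(t)=u_\omega''(t)+\delta(t)\,\frac{(\tau^2g)'}{\tau}.
\]
Differentiating $\delta\tau^2g=T$ gives $e=-\tau g\delta'$. Hence $2ga'+g'a+\rho=e+2\tau g\delta'=-e$. By \eqref{eq:level}, $\zeta(a(t),t)$ is strictly decreasing wherever $e>0$. Next, \eqref{eq:third} and the chain rule give
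\[
(f^3e)'=-2f\,\Sigma(a(t),t)+f^3\delta'\,\frac{(\tau^2g)'}{\tau}=-2f\,\Sigma(a(t),t)-f^3e\,\frac{(\tau^2g)'}{\tau^2g}.
\]
So $Y=\tau^2gf^3e$ satisfies $Y'=-2\tau^2gf\,\Sigma(a(t),t)$, and $Y\to0$ as $t\downarrow t_1$.

Now $\delta(s_1)>0>\delta(s_2)$ and $\delta(t_2)=0$. So $e$ is positive at some point and negative at a later one. There is thus an interval inside which $Y>0$, and at whose ends $Y=0$. It contains points $p_1<p_2$ with $\Sigma(a(p_1),p_1)<0<\Sigma(a(p_2),p_2)$. This time $\zeta_i=\zeta(a(p_i),p_i)$ satisfy $\zeta_1>\zeta_2$. Since $f''\ge0$, we again reach \eqref{eq:contra}.

For (b) under (A), replace $g,\rho,\omega,\gamma$ by $g(1-t)$, $\rho(1-t)$, $-\omega(1-t)$ and $\gamma(1-t)$. This reflects $u_\omega''$. It replaces each neutral curve $\chi$ by $-\chi(1-t)$, which is again S-shaped. So (a) applies. Under (B$'$), a failure of (b) produces, by symmetry, the same negative--positive--negative pattern of $u_\omega''$, which Case~1 rules out.

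Finally, if $\gamma'(t_1)=\gamma'(t_2)=0$, then $\gamma/\tau$ starts at zero and is non-increasing, contradicting $\gamma>0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:mult}}\label{app:mult}

\emph{Step 1: smoothing.} As $\xi$ ranges over the Borel maps from states to $[0,1]$, the vectors $(\E\xi,\E y\xi,\E x\xi)$ form a convex set, which is compact by the Banach--Alaoglu theorem. Let $Z$ be its projection on the first two coordinates. For $z\in Z$, let $\Lambda(z)$ be the largest third coordinate. Then $\Lambda$ is bounded, concave and upper semi-continuous. For $\eps>0$ and $z\in\R^2$, define
\[
\Lambda_\eps(z)=\max_{w\in Z}\Bigl[\Lambda(w)-\frac{|z-w|^2}{2\eps}\Bigr].
\]
This Moreau envelope is concave and differentiable, with a Lipschitz gradient (Bauschke and Combettes, 2017, chapter~12). It weakly exceeds $\Lambda$ on $Z$, and is at most $\max\Lambda-\operatorname{dist}(z,Z)^2/(2\eps)$.

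Consider the convex functions $I$ in the Sobolev space $H^1[0,1]$ with $I(0)=\mu$ and $I(1)=0$. For each, write $M=-I'$, $N=I+tM$ and $z_t=(M(t),N(t))$. Maximise
\[
\int_0^1\bigl[g(t)\Lambda_\eps(z_t)+\rho(t)I(t)\bigr]\dd t
\]
over these functions, and let $V_\eps$ be the value. The functional is concave and continuous. With $d(t)=\operatorname{dist}(z_t,Z)$, we have $|M|\le1+d$, so the functional is at most
\begin{equation}\label{eq:coercive}
C+C\int d-\frac{\min g}{2\eps}\int d^2
\end{equation}
for a constant $C$ that is independent of $\eps$. It is therefore coercive, and has a maximiser. Every IC mechanism yields a feasible $I$, so $V_\eps\ge V$.

\emph{Step 2: $V_\eps\to V$.} By \eqref{eq:coercive}, the maximisers satisfy $\int d^2\to0$ as $\eps\to0$. So along a subsequence of any sequence $\eps\to0$, they converge uniformly to a convex $I^0$ with the same boundary values. Their derivatives converge wherever $I^0$ is differentiable. Thus $z_t\to z_t^0$ a.e., with $z_t^0\in Z$ a.e.\ by Fatou's lemma. As $Z$ is closed, using one-sided derivatives gives $z_t^0\in Z$ for all $t$.

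Since $\Lambda$ is bounded and upper semi-continuous, $\limsup\Lambda_\eps(z_t)\le\Lambda(z_t^0)$ a.e. Give each type $t$ an acceptance rule with $(M,N,X)=(z_t^0,\Lambda(z_t^0))$. This mechanism is IC, because $I^0$ is convex, has slopes in $[-1,0]$, and has the right boundary values. By Fatou's lemma, its payoff is at least $\limsup V_\eps$. Hence $V_\eps\to V$, and an optimal mechanism exists. Neither (A) nor (B) has been used so far.

The point $(\mu,\mu)$ is not in $Z$, as $y<1$ and $\mu>0$. So for small $\eps$, no maximiser is affine on $[0,1]$. Fix such an $\eps$ with $V_\eps\le V+\eta$, and a maximiser $I$.

In case (B), accepting always is best for the sender, so $\bar z=(1,\mu)$ maximises $\Lambda$ and hence $\Lambda_\eps$. Replacing $I$ by $\max\{I,\mu-t\}$ if necessary, assume in this case that $I(t)\ge\mu-t$.

\emph{Step 3: the multiplier on convexity.} Write $\nabla\Lambda_\eps(z_t)=(b_t,c_t)$, and let $\omega_t$ be the line $r\mapsto b_t+c_tr$. By concavity, any $\hat z=(\hat M,\hat N)$ satisfies
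\begin{equation}\label{eq:super}
\Lambda_\eps(\hat z)\le\Lambda_\eps(z_t)+\omega_t(t)\,(\hat M-M(t))+c_t\,(\hat I-I(t)),\quad\text{where }\hat I=\hat N-t\hat M .
\end{equation}
Define absolutely continuous functions $Q$ and $\gamma$ by
\[
Q'=-gc_t-\rho,\qquad\gamma'=Q-g\,\omega_t(t),\qquad\gamma(0)=0,
\]
with $Q(0)$ chosen so that $\gamma(1)=0$. For $h\in H^1$ vanishing at $0$ and $1$, the derivative of the functional at $I$ in the direction $h$ is
\[
\int_0^1\bigl[-g\,\omega_t(t)h'+(gc_t+\rho)h\bigr]=\int_0^1\gamma'h' .
\]
For the convex function $h_s(t)=-\min\{t(1-s),s(1-t)\}$, this equals $-\gamma(s)$. So $\gamma\ge0$. For any $[a,b]\subset(0,1)$, the direction $-\int_{[a,b]}h_s\dd I'(s)$ also preserves convexity. So $\int_{[a,b]}\gamma\dd I'\le0$.

It follows that $I$ is affine on each component of the open set $\{\gamma>0\}$. On a component, $z_t$ is constant, so $\omega_t$ is a fixed line $\omega$, and $\gamma''=-u_\omega''$ by \eqref{eq:curv}. No component is all of $(0,1)$.

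I claim that $\gamma'(s)=0$ at any endpoint $s\in(0,1)$ of a component. The one-sided limits of $z_t$ and $\omega_t$ at $s$ exist, and $z_{s+}-z_{s-}=-j\,(1,s)$, where $j\ge0$ is the jump of $I'$. If $j=0$, then $\omega_{s+}=\omega_{s-}$. If $j>0$, then monotonicity of the gradient of a concave function gives $\omega_{s+}(s)\ge\omega_{s-}(s)$. Either way, $\gamma'(s+)\le\gamma'(s-)$. But $s$ minimises $\gamma$, so $\gamma'(s-)\le0\le\gamma'(s+)$. This proves the claim.

\emph{Step 4: signs in case (B).} Let $P(t)=I(t)-\mu+t$. It is convex and non-negative with $P(0)=0$, so $P'=1-M\ge0$. Applying \eqref{eq:super} at the maximiser $\bar z$ of $\Lambda_\eps$ gives
\[
0\le g\,\omega_t(t)P'-gc_tP=(QP)'-\gamma'P'\quad\text{a.e.}
\]
Now $P'$ is constant on each component, and $\gamma'=0$ a.e.\ outside of the components. Integrating therefore yields $Q(t)P(t)\ge\gamma(t)P'(t)\ge0$. So $Q\ge0$ wherever $P>0$. The set $\{P=0\}$ is an interval $[0,t_0]$. If $t_0>0$, then $z_t=\bar z$ and $\omega_t=0$ inside it. Hence $Q$ is constant there, and $\gamma(t)=Qt\ge0$. Thus $Q\ge0$ on all of $[0,1]$.

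Consider a component, with line $\omega$. At an endpoint $s\in(0,1)$, we have $g(s)\omega(s)=Q(s)\ge0$ by Step~3. If the component begins at $0$, then differentiation shows that on it,
\begin{equation}\label{eq:left}
tQ(t)-\gamma(t)=\omega(0)\,G(t).
\end{equation}
Evaluating at its right endpoint gives $\omega(0)\ge0$. If it ends at $1$, then similarly $(1-t)Q(t)+\gamma(t)=\omega(1)[G(1)-G(t)]$, so $\omega(1)\ge0$. Hence $\omega\ge0$ on every component, and hypothesis (B$'$) of Lemma~\ref{lem:geom} holds there.

\emph{Step 5: the function $q$.} By Step~3 and Lemma~\ref{lem:geom}, no component has both endpoints in $(0,1)$. So there are at most two: a left one beginning at $0$, and a right one ending at $1$. Define
\[
q=\begin{cases}Q-\gamma/t&\text{on the left component}\\ Q+\gamma/(1-t)&\text{on the right component}\\ Q&\text{elsewhere in }(0,1),\end{cases}
\]
and extend it continuously to $[0,1]$. It is absolutely continuous. In case (B), it is non-negative by Step~4 and \eqref{eq:left}.

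Let $\beta$ be any mechanism. Write $\hat M,\hat N,\hat X,\hat I$ for its statistics at $t$. Since $\hat X\le\Lambda_\eps(\hat M,\hat N)$, \eqref{eq:super} gives
\begin{equation}\label{eq:pointwise}
g\hat X+(\rho+q')\hat I-q\hat M\le g\Lambda_\eps(z_t)+(\rho+q')I-qM+D,
\end{equation}
where
\[
D=\bigl(g\,\omega_t(t)-q\bigr)(\hat M-M)+(gc_t+\rho+q')(\hat I-I).
\]
I claim that $D\le0$ a.e.
\begin{itemize}
\item Outside of the components, both coefficients in $D$ vanish a.e.
\item On the left component, let $\nu=-(\gamma/t)'$, which is non-negative by Lemma~\ref{lem:geom}(a). The coefficients are $\nu t$ and $\nu$, so $D=\nu(\hat N-N)$. Here $N=I(0)=\mu\ge\hat N$.
\item On the right component, let $\nu=(\gamma/(1-t))'$, which is non-negative by Lemma~\ref{lem:geom}(b). The coefficients are $-\nu(1-t)$ and $\nu$, so $D=\nu[(\hat N-\hat M)-(N-M)]$. Here $N-M=I(1)=0\ge\hat N-\hat M$.
\end{itemize}
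Integrating \eqref{eq:pointwise}, and using $\int(q'I-qM)=-q(0)\mu$ and $V_\eps\le V+\eta$, yields \eqref{eq:dual}.\qed

\subsection{Proofs of Propositions \ref{prop:public} and \ref{prop:three}}\label{app:limits}

Both proofs shrink a fixed example toward a point $t_0\in(0,1)$. Write $y=t_0+\kappa\hat y$ and $t=t_0+\kappa\hat t$, where $\kappa\to0$. Types outside an interval of length $O(\kappa)$ have a dominant action. So $\int\rho I_\alpha$ varies by only $O(\kappa^2)$ across IC mechanisms. In each proof, the old sender's payoff will equal a constant, plus a payoff $W$ that does not depend on $\kappa$, plus an error that is uniformly $O(\kappa)$.

Let $\tilde\rho=\rho+1+\kappa^{-3}\psi(\hat t)$, where $\psi\ge0$ is smooth, non-zero, and supported strictly between the two lowest values of $\hat y$. In rescaled units, this adds $\kappa^{-1}\int\psi I$ to the sender's payoff, up to a constant and a vanishing error.

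As $\kappa\to0$, old optima thus asymptotically maximise $W$. New optima asymptotically reveal the lowest state, and maximise $W$ subject to doing so. It suffices to show that the two limits are unique, and that some type earns a positive payoff in the first and zero in the second. I drop the hats on $y$ and $t$ below.

\begin{proof}[Proof of Proposition \ref{prop:public}]
Let $x=(1+\hat x)/(\kappa g(t_0))$. Let $(\hat x,y)$ equal $(8,-2)$, $(1,-1)$ and $(0,0)$ with probabilities $\frac1{22}$, $\frac7{22}$ and $\frac{14}{22}$. Expand $G$ around $t_0$, and drop the terms that are affine in the posterior. This shows that $W$ is the expected product of the posterior means of $\hat x$ and $y$. At the posterior $(a,b,c)$, that product is
\[
-(8a+b)(2a+b)=\frac{c-3b-15a}4-\frac{(c-b-7a)^2}4-2ab ,
\]
using $a+b+c=1$. The first term on the right is affine. The other two are non-positive, and both vanish only at $(\frac18,0,\frac78)$ and $(0,\frac12,\frac12)$. The prior is a mixture of these two posteriors, so inducing them is the unique way to maximise $W$. Their means of $y$ are $-\frac14$ and $-\frac12$. Type $-0.3$ therefore earns a positive payoff.

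If the lowest state is revealed, then $a=0$ at all other posteriors, and the product is $-b^2$. This is strictly concave, so the other two states are pooled. Their mean is $-\frac13$, so type $-0.3$ earns zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:three}]
Choose $t_0$ with $(g_2/g_1)'(t_0)\ne0$. Then there is a $(v_1,v_2)\in\R^2$ such that $v_1g_1+v_2g_2$ has value $0$ and derivative $1$ at $t_0$. Let $y$ equal $-1$, $0$ and $1$ with probabilities $0.3$, $0.4$ and $0.3$. Let $(x_1,x_2)$ equal $(v_1,v_2)/\kappa^2$ in the middle state, and zero in the other two. Then
\[
W=\int_{-1}^1tX(t)\dd t,\quad\text{where }X(t)=0.4\,\alpha_t(0).
\]
We have $M-N=X+0.6\,\alpha_t(-1)$ and $M+N=X+0.6\,\alpha_t(1)$. So
\[
M+N-0.6\le X\le M-N .
\]
Use the upper bound for $t>0$ and the lower bound for $t<0$. For an IC mechanism with associated distribution $F$, we have $M(t)=\int_{(t,1]}\mathrm dF$ and $N(t)=\int_{(t,1]}m\,F(\mathrm dm)$ a.e., and $F$ has mean zero. Changing the order of integration gives
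\[
W\le\int w\dd F-0.2,\quad\text{where }w(m)=\tfrac12m^2(1-|m|).
\]
Equality holds for any public signal that never pools the states $-1$ and $1$.

Let $p(m)=0.036+0.06|m|$. It is convex, and
\[
p(m)-w(m)=\tfrac12(|m|-0.6)^2(|m|+0.2).
\]
So $\int w\dd F\le\int p\dd F_0=w(0.6)$, with equality only if $F$ is uniform on $\{-0.6,0.6\}$. This $F$ is induced by pooling half of the middle state with each extreme state, so it attains the bound on $W$. It is therefore the old limit, and it gives type $0.55$ a positive payoff.

If the state $-1$ is revealed, then the rest of $F$ is a distribution on $[0,1]$ with mean $\frac37$. On $[0,1]$, we have $w(m)\le m/8$, with equality only at $0$ and $\frac12$. Since $\frac37<\frac12$, the unique best choice is supported on $\{0,\frac12\}$, and a public signal attains the bound on $W$. In the new limit, type $0.55$ earns zero.
\end{proof}

\section*{References}
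\begingroup
\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Anderson, A., \& Smith, L. (2024). The comparative statics of sorting. \emph{American Economic Review}, 114(3), 709--751.

Augias, V., \& Uhe, L. (2025). The economics of convex function intervals. arXiv:2510.20907.

Bauschke, H. H., \& Combettes, P. L. (2017). \emph{Convex analysis and monotone operator theory in Hilbert spaces} (2nd ed.). Springer.

Candogan, O., \& Strack, P. (2023). Optimal disclosure of information to privately informed agents. \emph{Theoretical Economics}, 18(3), 1225--1269.

Curello, G., \& Sinander, L. (2026). The comparative statics of persuasion. arXiv:2204.07474, version of 27 November 2026.

Dworczak, P., \& Kolotilin, A. (2024). The persuasion duality. \emph{Theoretical Economics}, 19(4), 1701--1755.

Dworczak, P., \& Martini, G. (2019). The simple economics of optimal persuasion. \emph{Journal of Political Economy}, 127(5), 1993--2048.

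Ewerhart, C. (2013). Regular type distributions in mechanism design and $\rho$-concavity. \emph{Economic Theory}, 53(3), 591--603.

Guo, Y., \& Shmaya, E. (2019). The interval structure of optimal disclosure. \emph{Econometrica}, 87(2), 653--675.

Kamenica, E., \& Gentzkow, M. (2011). Bayesian persuasion. \emph{American Economic Review}, 101(6), 2590--2615.

Kolotilin, A., Corrao, R., \& Wolitzky, A. (2025). Persuasion and matching: Optimal productive transport. \emph{Journal of Political Economy}, 133(4).

Kolotilin, A., Mylovanov, T., \& Zapechelnyuk, A. (2022). Censorship as optimal persuasion. \emph{Theoretical Economics}, 17(2), 561--585.

Kolotilin, A., Mylovanov, T., Zapechelnyuk, A., \& Li, M. (2017). Persuasion of a privately informed receiver. \emph{Econometrica}, 85(6), 1949--1964.

L\'eger, F., \& Sylvestre, M. (2025). A synthetic approach to comparison principles for variational problems, with applications to optimal transport. arXiv:2506.18884.

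Rayo, L., \& Segal, I. (2010). Optimal information disclosure. \emph{Journal of Political Economy}, 118(5), 949--987.

Rochet, J.-C., \& Chon\'e, P. (1998). Ironing, sweeping, and multidimensional screening. \emph{Econometrica}, 66(4), 783--826.

Topkis, D. M. (1978). Minimizing a submodular function on a lattice. \emph{Operations Research}, 26(2), 305--321.
\endgroup

\end{document}
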